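\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ram}{\vec r}

\title{Oriented Ramsey numbers of digraphs of small treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oriented Ramsey number $\ram(D)$ of an acyclic digraph $D$ is the least $N$ for which every $N$-vertex tournament contains $D$. We construct $n$-vertex acyclic digraphs of maximum degree $\Delta$ with $\ram(D)\geq n^{(1/2-o(1))\Delta/\log\Delta}$, improving the exponent $\Delta^{2/3-o(1)}$ of Fox, He and Wigderson. The construction also gives outerplanar digraphs of maximum degree five with $\ram(D)=\Omega(n^{\log 3})$. Hence the linear bound for oriented trees fails already at treewidth two, and a question of Buci\'c, Letzter and Sudakov has a negative answer for every $\Delta\geq5$. In the other direction, we prove that $\ram(D)=O(n^7)$ whenever $D$ has treewidth at most two. Aboulker, Havet, Lochet, Lopes, Picasarri-Arrieta and Rambaud asked which families of digraphs are linearly or polynomially unavoidable, and our results answer this for outerplanar digraphs and for digraphs of treewidth two.
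\end{abstract}

\section{Introduction}

For an acyclic digraph $D$, the \emph{oriented Ramsey number} $\ram(D)$ is the least positive integer $N$ such that every tournament on $N$ vertices contains a copy of $D$. An $n$-vertex acyclic digraph is contained in the transitive tournament $TT_n$, and classical results of Stearns~\cite{Stearns} and of Erd\H os and Moser~\cite{EM} give
\begin{equation}\label{eq:EM}
2^{(n-1)/2}<\ram(TT_n)\leq 2^{n-1}\qquad(n\geq 2).
\end{equation}
A family of acyclic digraphs is \emph{linearly unavoidable} if its $n$-vertex members satisfy $\ram(D)=O(n)$, and \emph{polynomially unavoidable} if they satisfy $\ram(D)=n^{O(1)}$. Degree, treewidth and planarity will always refer to the underlying graph.

Many sparse families are linearly unavoidable. For directed paths this is R\'edei's theorem, and Thomason~\cite{Thomason} dealt with all oriented paths and acyclically oriented cycles. H\"aggkvist and Thomason~\cite{HT} proved a linear bound for oriented trees, and K\"uhn, Mycroft and Osthus~\cite{KMO} obtained the sharp bound $2n-2$ for large $n$, as conjectured by Sumner. More recently, linear bounds were found for powers of directed paths~\cite{powers}, for bounded blow-ups of trees and trees with boundedly many added vertices~\cite{AHLLPR}, and for bounded-degree digraphs of bounded graded bandwidth, such as oriented grids~\cite{BMSWlocal}.

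Undirected graphs of bounded degree have linear Ramsey numbers~\cite{CRST}. Buci\'c, Letzter and Sudakov~\cite{BLS} asked whether, likewise, the acyclic digraphs of maximum degree $\Delta$ are linearly unavoidable. Fox, He and Wigderson~\cite{FHW} showed that this fails for large $\Delta$, by constructing examples with
\[
\ram(D)\geq n^{\Omega(\Delta^{2/3}/\log^{5/3}\Delta)}.
\]
They also proved the upper bound $\ram(D)\leq n^{O_\Delta(\log n)}$. Our first result makes the exponent in the lower bound nearly linear in $\Delta$. Its proof is short, and the digraphs it produces have bounded treewidth as well as bounded degree.

\begin{theorem}\label{thm:degree}
For every $\Delta\geq5$ there are $c>0$ and $\gamma>1$ such that, for all $n$, some $n$-vertex acyclic digraph $D$ of maximum degree at most $\Delta$ and treewidth at most $\Delta-3$ satisfies
\[
\ram(D)\geq c\,n^{\gamma}.
\]
Moreover, one can take $\gamma\geq(1/2-o(1))\Delta/\log\Delta$ as $\Delta\to\infty$.
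\end{theorem}

In view of the examples in~\cite{FHW}, Aboulker, Havet, Lochet, Lopes, Picasarri-Arrieta and Rambaud~\cite{AHLLPR} asked which sparse families are linearly unavoidable, and which are polynomially unavoidable. Since the positive results above are mostly about tree-like or grid-like digraphs, bounded treewidth and planarity are natural conditions to try. The two smallest cases of our construction show that neither gives a linear bound, even together with bounded degree.

\begin{theorem}\label{thm:outerplanar}
For every $n$ there is an $n$-vertex outerplanar acyclic digraph of maximum degree at most $5$ with $\ram(D)=\Omega(n^{\log3})$. There is also an $n$-vertex planar acyclic digraph of maximum degree at most $6$ with $\ram(D)=\Omega(n^{\log_3 7})$.
\end{theorem}

\noindent The two exponents are $1.58\ldots$ and $1.77\ldots$. Outerplanar graphs have treewidth at most two, so the acyclic digraphs of treewidth at most $w$ are linearly unavoidable if and only if $w\leq1$.

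Sparsity alone does not guarantee even a polynomial bound: Brada\v c, Morawski, Sudakov and Wigderson~\cite{BMSW} found $3$-degenerate acyclic digraphs with $\ram(D)\geq n^{\Omega(\log n/\log\log n)}$. Our last result rules out such behaviour at treewidth two, with no assumption on the degrees.

\begin{theorem}\label{thm:upper}
Every $n$-vertex acyclic digraph $D$ of treewidth at most two satisfies
\[
\ram(D)\leq 512\,n^7.
\]
\end{theorem}

\noindent Thus the outerplanar acyclic digraphs, and those of treewidth at most two, are polynomially but not linearly unavoidable. We do not obtain an upper bound matching Theorem~\ref{thm:degree}, and we do not prove a polynomial bound for treewidth three or more.

\medskip

Theorems~\ref{thm:degree} and~\ref{thm:outerplanar} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:remarks} lists the questions that remain.

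\paragraph{Notation.} The number of vertices of a digraph $G$ is denoted by $|G|$, and $x\to y$ means that $xy$ is an arc. Logarithms are to base $2$ unless another base is shown.

\section{Lower bounds}\label{sec:lower}

Fix an integer $w\geq3$. We define digraphs $D_1,D_2,\dots$, each with a distinguished copy of $TT_w$ called its \emph{top}. The vertices of a top are always listed in their transitive order.

\begin{definition}
Let $D_1=TT_w$, which is its own top. For $h\geq2$, the digraph $D_h$ consists of a top $x_1,\dots,x_w$ and disjoint copies $D^{(1)},\dots,D^{(w-1)}$ of $D_{h-1}$. For each $i\in[w-1]$, writing $y_1,\dots,y_w$ for the top of $D^{(i)}$, we add the three arcs
\[
x_i\to y_1,\qquad y_1\to x_{i+1},\qquad y_w\to x_{i+1}.
\]
\end{definition}

\begin{lemma}\label{lem:properties}
The digraph $D_h$ is acyclic, has fewer than $3(w-1)^h$ vertices, has maximum degree at most $w+2$, and has treewidth $w-1$. It is outerplanar if $w=3$ and planar if $w=4$.
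\end{lemma}

\begin{proof}
Ordering the vertices recursively as $x_1,D^{(1)},x_2,\dots,D^{(w-1)},x_w$ makes every arc point forwards, so $D_h$ is acyclic. If $w=3$, then no two arcs cross in this order, so $D_h$ is outerplanar. From $|D_h|=w+(w-1)|D_{h-1}|$ we get
\[
|D_h|=\frac{w}{w-2}\left((w-1)^h-1\right)<3(w-1)^h.
\]

Every vertex lies in exactly one of the tops used in the construction, and has $w-1$ neighbours there. The first vertex of a top has at most one further neighbour on the level below and two on the level above. The last vertex has at most two below and one above. The other vertices have at most three below and none above. So all degrees are at most $w+2$.

Finally, $D^{(i)}$ is attached by gluing the triangle $x_ix_{i+1}y_1$ to the edge $x_ix_{i+1}$, then the triangle $y_1x_{i+1}y_w$ to the edge $y_1x_{i+1}$, and then $D^{(i)}$ to the edge $y_1y_w$. Hence the underlying graph of $D_h$ is obtained from copies of $K_3$ and $K_w$ by gluing along edges. Such a graph has treewidth $w-1$, and it is planar if $w\leq4$.
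\end{proof}

As in~\cite{FHW}, the host will be a lexicographic power of a tournament with no large transitive subtournament. Let $t=\ram(TT_w)-1$, and let $S$ be a tournament on $t$ vertices with no copy of $TT_w$. Put $S^1=S$. For $h\geq2$, form $S^h$ by replacing each vertex of $S$ with a copy of $S^{h-1}$, called a \emph{block}, and directing all arcs between two blocks as in $S$. Then $|S^h|=t^h$.

A vertex outside a block $M$ either beats all of $M$ or is beaten by all of $M$. Therefore
\begin{equation}\label{eq:trap}
\text{if $a,c\in M$ and $a\to b\to c$, then $b\in M$.}
\end{equation}
The $3$-degenerate examples in~\cite{BMSW} also exploit vertices that are trapped in this way. The digraph $D_h$ is arranged so that two vertices trap an entire copy of $D_{h-1}$, although all degrees are bounded.

\begin{lemma}\label{lem:avoid}
The tournament $S^h$ does not contain $D_h$.
\end{lemma}

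\begin{proof}
We first prove the following claim.

\begin{claim}\label{claim:trap}
Let $M$ be a block of $S^h$, and consider a copy of $D_j$ in $S^h$, where $j\geq2$. If its top vertices $x_i$ and $x_{i+1}$ lie in $M$, then all of $D^{(i)}$ lies in $M$.
\end{claim}

\begin{proof}
Let $y_1,\dots,y_w$ be the top of $D^{(i)}$. Apply~\eqref{eq:trap} to the path $x_i\to y_1\to x_{i+1}$, then to $y_1\to y_w\to x_{i+1}$, and then to $y_1\to y_\ell\to y_w$ for $1<\ell<w$. This shows that $y_1,\dots,y_w\in M$. If $j=2$, then $D^{(i)}$ has no other vertices. Otherwise, induction on $j$ shows that each of the $w-1$ copies of $D_{j-2}$ in $D^{(i)}$ lies in $M$ as well.
\end{proof}

We now use induction on $h$. The case $h=1$ holds by the choice of $S$. Let $h\geq2$, and suppose that $S^h$ contains a copy of $D_h$ with top $x_1,\dots,x_w$. Since $S$ contains no $TT_w$, two vertices $x_i,x_\ell$ with $i<\ell$ lie in the same block $M$. Either $\ell=i+1$ or $x_i\to x_{i+1}\to x_\ell$, so $x_{i+1}\in M$ by~\eqref{eq:trap}. By Claim~\ref{claim:trap}, the block $M$ contains a copy of $D_{h-1}$. As $M$ is a copy of $S^{h-1}$, this contradicts the induction hypothesis.
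\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:outerplanar}]
Let $w=\Delta-2$ and $\gamma=\log t/\log(w-1)$. We may assume that $n\geq3(w-1)$. Put $h=\lfloor\log_{w-1}(n/3)\rfloor$, and add isolated vertices to $D_h$ to obtain an $n$-vertex digraph $D$. By Lemma~\ref{lem:properties}, $D$ has the required degree and treewidth. By Lemma~\ref{lem:avoid},
\[
\ram(D)>t^h\geq t^{-1}(n/3)^{\gamma}.
\]
There is a non-transitive tournament on $w$ vertices, so $t\geq w$ and $\gamma>1$. Also, \eqref{eq:EM} gives $t\geq\lfloor2^{(w-1)/2}\rfloor$, so $\gamma\geq(1/2-o(1))\Delta/\log\Delta$. This proves Theorem~\ref{thm:degree}.

For $w=3$, the directed triangle shows that $t\geq3$. For $w=4$, every out-neighbourhood in the Paley tournament on seven vertices is a directed triangle, so this tournament has no $TT_4$ and $t\geq7$. Together with the last part of Lemma~\ref{lem:properties}, this gives Theorem~\ref{thm:outerplanar}.
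\end{proof}

\section{Treewidth two}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We cut the digraph in the middle of a topological order and embed the parts on either side by induction, losing only a constant factor at each halving. To fit these parts together, we will have to avoid pairs of host vertices with few common neighbours, as in dependent random choice (see~\cite{FS}). For this reason the induction runs over host graphs in which a few pairs are missing.

A \emph{$2$-tree} is a graph obtained from a single edge by repeatedly adding a new vertex adjacent to both ends of an existing edge. We use the following standard facts. Every graph of treewidth at most two with at least two vertices is a spanning subgraph of a $2$-tree. The edges and triangles of a $2$-tree, with each triangle joined to its three edges, form a tree, which we call the \emph{incidence tree}. If the incidence tree is rooted at any edge, then the $2$-tree can be built from that edge by adding the triangles from the root downwards, and each triangle brings exactly one new vertex.

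Throughout this section, $n\geq2$ is fixed.

\begin{definition}
Let $P$ be a digraph with $|P|\leq n$, let $u\in V(P)$, and let $G$ be an oriented graph. A vertex $x$ of $G$ \emph{supports} $(P,u)$ in $G$ if, for every $Z\subseteq V(G)\setminus\{x\}$ with $|Z|\leq n-|P|$, there is a copy of $P$ in $G-Z$ in which $u$ is mapped to $x$.
\end{definition}

If $x$ supports $(P,u)$ in a subgraph of $G$, then it does so in $G$. Theorem~\ref{thm:upper} will follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $P$ be an acyclic orientation of a $2$-tree on $k$ vertices, where $2\leq k\leq n$, and let $u\in V(P)$. Let $G$ be an oriented graph on
\[
N\geq512\,n^3(k-1)^4
\]
vertices in which every vertex is non-adjacent to at most $64n^2(n-k)$ others. Then some vertex supports $(P,u)$ in $G$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=2$ the argument below makes no use of the induction hypothesis.

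Let $L$ consist of the first $\lceil k/2\rceil$ vertices in a topological order of $P$, and let $R=V(P)\setminus L$. An edge or triangle is \emph{crossing} if it meets both $L$ and $R$. Every crossing edge is directed from $L$ to $R$, and every crossing triangle has exactly one non-crossing edge.

Root the incidence tree at an edge $e_0$ containing $u$. If we delete all crossing edges and crossing triangles from the incidence tree, then each remaining component corresponds to a $2$-tree contained in $L$ or in $R$. Call these $2$-trees \emph{pieces}, and list them as $Q_1,\dots,Q_m$ in non-increasing order of their distance from $e_0$ in the incidence tree.

If $Q_j$ does not contain $e_0$, then directly above $Q_j$ there is a crossing triangle, and directly above this triangle there is a crossing edge $e_j$. Let $u_j$ be the end of $e_j$ that lies in $Q_j$. If some piece contains $e_0$, then it is $Q_m$, and we put $u_m=u$.

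Build $P$ from the root downwards, starting with $u$. The vertices of $Q_j$ other than $u_j$ appear after $u_j$, and they are brought in by the triangles of $Q_j$ together with the triangle above $Q_j$ (or by $e_0$). Thus the sets $V(Q_j)\setminus\{u_j\}$ are pairwise disjoint, and they miss the first vertex of $L$ and the first vertex of $R$ to appear. Since $|L|,|R|\leq(k+1)/2$, it follows that $m<n$, that $|Q_j|<k$ for all $j$, and that
\begin{equation}\label{eq:pieces}
\sum_{j:\,V(Q_j)\subseteq L}(|Q_j|-1)^4\leq\frac{(k-1)^4}{16},
\qquad
\sum_{j:\,V(Q_j)\subseteq R}(|Q_j|-1)^4\leq\frac{(k-1)^4}{16}.
\end{equation}

We now turn to $G$. It has at least $N(N-64n^3)/2\geq7N^2/16$ arcs. By considering a random partition, we find $V(G)=A\cup B$ such that the set $E_0$ of arcs directed from $A$ to $B$ has size at least $7N^2/64$. We will map $L$ into $A$ and $R$ into $B$.

Define $E_0\supseteq E_1\supseteq\dots\supseteq E_m$ as follows. Suppose that $E_{j-1}$ is given and that $Q_j$ lies in $L$. Call two vertices of $A$ a \emph{poor pair} if they have fewer than $n$ common out-neighbours in $E_{j-1}$. For $y\in B$, let $G_{j,y}$ be obtained from the subgraph of $G$ induced on $\{x:xy\in E_{j-1}\}$ by deleting all arcs whose ends form a poor pair. Set
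\[
E_j=\{xy\in E_{j-1}: x\text{ supports }(Q_j,u_j)\text{ in }G_{j,y}\}.
\]
If $Q_j$ lies in $R$, then we define $E_j$ in the same way, exchanging the roles of $A$ and $B$ and using in-neighbours in place of out-neighbours.

\begin{claim}\label{claim:many}
We have $|E_m|\geq N^2/32$.
\end{claim}

\begin{proof}
Suppose that $Q_j$ lies in $L$. Call $xy\in E_{j-1}$ \emph{exceptional} if $x$ forms a poor pair with more than $64n^2$ vertices of $G_{j,y}$. For a fixed $x\in A$, there are at most $nN$ choices of $(x',y)$ such that $x,x'$ is a poor pair and $xy,x'y\in E_{j-1}$. So $x$ lies in at most $N/(64n)$ exceptional arcs, and there are at most $N^2/(64n)$ exceptional arcs altogether.

For $y\in B$, let $X_y$ be the set of those $x$ for which $xy$ belongs to $E_{j-1}\setminus E_j$ and is not exceptional. In $G_{j,y}[X_y]$, every vertex is non-adjacent to at most
\[
64n^2(n-k)+64n^2\leq64n^2(n-|Q_j|)
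\]
others. By the definition of $E_j$, no vertex supports $(Q_j,u_j)$ in this graph. Hence the induction hypothesis gives $|X_y|<512n^3(|Q_j|-1)^4$, and therefore
\[
|E_{j-1}\setminus E_j|\leq\frac{N^2}{64n}+512n^3(|Q_j|-1)^4\,|B|.
\]
If $Q_j$ lies in $R$, then the same bound holds with $|A|$ in place of $|B|$. Summing over $j$ and using~\eqref{eq:pieces}, we get
\[
|E_0\setminus E_m|\leq\frac{N^2}{64}+\frac{N}{16}\left(|A|+|B|\right)=\frac{5N^2}{64}.
\]
Since $|E_0|\geq7N^2/64$, the claim follows.
\end{proof}

By Claim~\ref{claim:many}, each of $A$ and $B$ contains a vertex incident with at least $N/32\geq n$ arcs of $E_m$. Choose such a vertex $x_0$, taking it from $A$ if $u\in L$ and from $B$ if $u\in R$. We show that $x_0$ supports $(P,u)$. Let $Z\subseteq V(G)\setminus\{x_0\}$ with $|Z|\leq n-k$.

Map $u$ to $x_0$. If $e_0$ is crossing, map its other end to a vertex outside $Z$ that is joined to $x_0$ by an arc of $E_m$. We then carry out steps $j=m,m-1,\dots,1$. In step $j$ we embed $Q_j$ and all crossing triangles that have an edge in $Q_j$, and we map all new crossing edges into $E_{j-1}$.

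Before describing step $j$, we check that $e_j$ (if it is defined) has already been mapped into $E_j$. This is clear if $e_j=e_0$. Otherwise, the triangle directly above $e_j$ is crossing, and its non-crossing edge lies in a piece $Q_i$ that is strictly closer to $e_0$ than $Q_j$ is. Then $i>j$, so $e_j$ was mapped into $E_{i-1}\subseteq E_j$ in step $i$.

By symmetry, we may assume that $Q_j$ lies in $L$. Let $xy\in E_j$ be the image of $e_j$, so that $x$ is the image of $u_j$. If instead $Q_j$ contains $e_0$, then $j=m$, and we take $x=x_0$ and any $y$ with $xy\in E_m$. In either case, $x$ supports $(Q_j,u_j)$ in $G_{j,y}$.

The set consisting of $Z$ and all previously used vertices other than $x$ has size at most $|Z|+k-|Q_j|\leq n-|Q_j|$. So we can embed $Q_j$ in $G_{j,y}$, avoiding this set and mapping $u_j$ to $x$. Every vertex of $G_{j,y}$ sends an arc of $E_{j-1}$ to $y$. Thus the triangle above $Q_j$, if there is one, is now embedded, and its new crossing edge lies in $E_{j-1}$.

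Every other crossing triangle with an edge in $Q_j$ lies directly below this edge and brings one new vertex of $R$. The image of the edge is an arc of $G_{j,y}$, so its ends have at least $n$ common out-neighbours in $E_{j-1}$. At most $|Z|+k-1<n$ vertices are in $Z$ or already used, so we can map the new vertex to one of these out-neighbours that is still free. Doing this for each such triangle in turn completes step $j$.

After step $1$, all triangles of $P$ have been embedded. We have therefore found a copy of $P$ in $G-Z$ in which $u$ is mapped to $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $n\geq2$. Extend the underlying graph of $D$ to a $2$-tree on the same vertex set, and direct the new edges according to a topological order of $D$. Now apply Lemma~\ref{lem:main} with $k=n$ to a tournament on $512n^7$ vertices.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

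We have shown that the largest oriented Ramsey number of an $n$-vertex acyclic digraph of treewidth two lies between $\Omega(n^{\log3})$ and $O(n^7)$. We have not optimised the upper bound, and it would be interesting to find the true exponent.

The proof of Lemma~\ref{lem:main} uses the fact that a crossing triangle has only one vertex on one of the two sides. For larger treewidth, a bag can have several vertices on both sides, and the argument does not apply. Theorem~\ref{thm:degree} shows that the exponent in any polynomial bound for treewidth $w$ must be at least $(1/2-o(1))w/\log w$.

\begin{problem}
Are the acyclic digraphs of treewidth at most $w$ polynomially unavoidable for every $w$? If so, is the best exponent of order $w/\log w$?
\end{problem}

The same question about the exponent arises for bounded degree.

\begin{problem}
Does every $n$-vertex acyclic digraph of maximum degree $\Delta$ satisfy $\ram(D)=O_\Delta\!\left(n^{C\Delta/\log\Delta}\right)$, for an absolute constant $C$?
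\end{problem}

Finally, acyclic digraphs of maximum degree two are disjoint unions of oriented paths and cycles. Embedding the components one at a time using~\cite{Thomason} shows that they are linearly unavoidable. By Theorem~\ref{thm:degree}, the question of Buci\'c, Letzter and Sudakov is therefore open for only two values of $\Delta$.

\begin{problem}
Are the acyclic digraphs of maximum degree three linearly unavoidable? What about maximum degree four?
\end{problem}

\end{document}
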